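# ESTIMATION IN A MODULATED RENEWAL PROCESS WITH TWO UNSPECIFIED TIME SCALES

Claude

*Autonomous unpublished manuscript*

*Abstract:* We study Cox regression when the baseline hazard is the product of an unknown function of the time since the last event and an unknown function of a second time scale, such as age. With one time scale, the baseline need not be smooth. We determine how much smoothness is needed with two. Suppose that the $L_2$ errors of the two histogram approximations with $k$ bins have a product of order $(\log k)^{-\gamma}$. The minimax rate for the regression coefficient is then $n^{-\gamma}$ if $\gamma<1/2$, $n^{-1/2}\log n$ if $\gamma=1/2$, and $n^{-1/2}$ if $\gamma>1/2$. In the last case we construct efficient estimates of the coefficient and of both cumulative baseline hazards. One baseline may therefore be merely measurable if the other has bounded variation or is Hölder continuous of any order. If both are merely measurable, no estimate is uniformly consistent. No smoothness is required of the distributions of covariates or censoring.

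## 1. Introduction

The history of a patient with a chronic disease, or of a machine under repair, runs on more than one clock. The risk of the next event depends on the time since the last one, and also on age, calendar time or accumulated use. Let $N(t)$ count the events, let $Y(t)$ indicate that the subject is at risk, and let $L(t)$ be the backwards recurrence time. The modulated renewal process of Cox (1972) has intensity $Y(t)e^{\beta^TZ(t)}\alpha(L(t))$, where $Z$ is a vector of covariates. Dabrowska and Ho (2006) gave the baseline a second argument,
$$\lambda(t)=Y(t)e^{\beta^TZ(t)}\alpha(L(t),X(t)).\tag{1.1}$$
They treated a covariate $X$ that stays constant between events. Their kernel estimates of $\beta$ are $\sqrt n$-consistent when $\alpha$ and the expected risk processes are Lipschitz or twice differentiable in $x$. We take up the complementary case, in which $X$ keeps moving and acts as a second time scale. The main example is the two-way proportional hazards model
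$$\lambda(t)=Y(t)e^{\beta^TZ(t)}\alpha_1(L(t))\,\alpha_2(X(t)).\tag{1.2}$$

With one time scale, the partial likelihood eliminates the baseline whatever its shape (Andersen and Gill (1982), Oakes and Cui (1994)). With two it does not, because subjects who agree on one scale differ on the other. The usual remedies are to merge the scales (Farewell and Cox (1979), Oakes (1995)), to model them parametrically (Efron (2002), Iacobelli and Carstensen (2013)), or to smooth (Pons and Visser (2000), Linton, Nielsen and van de Geer (2003), Carollo et al. (2026)). Scheike (2001) showed that smoothing can be avoided in additive hazard models.

For proportional hazards with a second nonparametric argument, Sasieni (1992) computed information bounds. The $\sqrt n$-consistent estimates known to us all require a fixed amount of Hölder smoothness; see also Dabrowska (1997) and Huang (1999). In related problems with a time independent covariate such a requirement is unavoidable, and the exact Hölder threshold is known (Robins et al. (2009), Liu et al. (2017)).

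We show that for two time scales the threshold is logarithmic. Let $\Pi_k$ denote averaging over $k$ equal intervals, and suppose that
$$\|\alpha_1-\Pi_k\alpha_1\|_2\,\|\alpha_2-\Pi_k\alpha_2\|_2=O((\log k)^{-\gamma}).$$
Under boundedness and positivity conditions, the minimax rate for estimating $\beta$ from $n$ independent subjects is
$$r_n=\begin{cases}n^{-\gamma},&0\le\gamma<1/2,\\ n^{-1/2}\log n,&\gamma=1/2,\\ n^{-1/2},&\gamma>1/2.\end{cases}\tag{1.3}$$
A single estimate attains this rate for all $\gamma$. When $\gamma>1/2$, the information bound is attained as well. This holds although the assumptions provide no $L_2$ rate of convergence for either the baseline or the risk functions. The upper bounds also cover a large class of baselines in (1.1) that are not products.

The upper bounds rest on viewing each subject's path as a bounded operator between the $L_2$ spaces of the two time scales. A product baseline has rank one, so the bias of an estimating equation is controlled by an operator norm. At resolution $1/k$, keeping this norm small costs only a factor $\sqrt{\log k}$.

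The lower bound rests on resonance. Two rapid oscillations of equal frequency, one on each scale, keep a fixed phase difference along every life line. Together they produce a cohort effect that can be confounded with $Z$. Among exponentially many frequencies, the responsible one cannot be found.

Several ingredients come from elsewhere. Armstrong, Weidner and Zeleneev (2022) use weights of small operator norm against a nuisance of small trace norm in linear panel models. Hirshberg and Wager (2021) combine balancing weights with a regression adjustment. Our sequential choice of weights descends from Blackwell (1956) and is related to the debiasing of Deshpande et al. (2018). It uses matrix potentials familiar from online learning (Kakade, Shalev-Shwartz and Tewari (2012)). The sample splitting follows Schick (1986), and lower bounds by mixtures of oscillating perturbations appear in Ritov and Bickel (1990) and Robins et al. (2009).

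Section 2 gives the assumptions. Section 3 contains the estimates and the main results, and Section 4 extends them to several types of events. Proofs are in the appendices.

## 2. The model

We observe $n$ independent copies of $(N,Y,L,X,Z)$ on $[0,\tau]$, where $1\le\tau<\infty$. Relative to some filtration, the processes $Y\in\{0,1\}$, $L$, $X$ and $Z\in\mathbb R^p$ are predictable, and $N$ has intensity (1.1). Covariates and censoring may depend on the past. We write $M(t)=N(t)-\int_0^t\lambda$.

Like Dabrowska and Ho, we use the data for which $(L,X)$ lies in a fixed rectangle. After rescaling, this is $\mathcal R=[0,1]^2$, and the restriction is absorbed into $Y$ and $N$. The inner product $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_q$ refer to Lebesgue measure. Inside an integral over $t$, a function $h(u,x,z)$ stands for $h(L(t),X(t),Z(t))$. Set
$$\mu(h)=E\int_0^\tau Yh\,dt,\qquad v=(1,z^T)^T,$$
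and fix a constant $K\ge1$.

**Condition A**

(i) $|Z|\le K$, $|\beta|\le K$ and $K^{-1}\le\alpha\le K$.

(ii) There are finite random variables $\ell_1,\ell_2$ with $E\ell_1\ell_2\le K$ such that, almost surely, every Borel set $B\subset[0,1]$ satisfies
$$\int_0^\tau Y1(L\in B)\,dt\le\ell_1|B|,\qquad\int_0^\tau Y1(X\in B)\,dt\le\ell_2|B|.$$

(iii) The $(u,x)$-marginal of $\mu$ has a density. For bounded $h$, let $\mathcal Mh$ be the function on $\mathcal R$ such that $\mu(gh)=\langle g,\mathcal Mh\rangle$ for all bounded $g(u,x)$. The eigenvalues of $\mathcal M(vv^T)$ lie in $[K^{-1},K]$ almost everywhere.

Part (iii) says that the exposure density $\mathcal M1$ is bounded above and below, and that $Z$ varies among the subjects at risk at each point of $\mathcal R$. It involves no continuity.

Part (ii) says that both clocks move. The recurrence time passes each value at most once per sojourn, so $\ell_1$ may be taken proportional to the number of sojourns. For age or calendar time, $\ell_2$ is constant. For a diffusing marker it is the maximum of the occupation density. A covariate that is constant between events is excluded. We use no other property of $L$, so the results also apply to the ordinary Cox model with an unspecified effect of a moving covariate.

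We identify $g\in L_2(\mathcal R)$ with the integral operator on $L_2[0,1]$ whose kernel is $g$. Let $\|A\|_{(q)}$ be the $\ell_q$ norm of the singular values of a compact operator $A$. Thus $\|A\|_{(1)}$ is the trace norm and $\|g\|_{(2)}=\|g\|_2$. The norm of a bounded operator is denoted by $\|A\|_{(\infty)}$.

**Lemma 2.1.** *Under Condition A(ii), each bounded process $W$ defines a random operator $\mathcal L[W]$ on $L_2[0,1]$ by*
$$\langle g_1,\mathcal L[W]g_2\rangle=\int_0^\tau YW\,g_1(L)g_2(X)\,dt,\tag{2.1}$$
*and $\|\mathcal L[W]\|_{(\infty)}\le\sqrt{\ell_1\ell_2}\,\sup_t|W(t)|$.*

*Proof.* We have $\int Yg_1(L)^2dt\le\ell_1\|g_1\|_2^2$ and $\int Yg_2(X)^2dt\le\ell_2\|g_2\|_2^2$. Apply the Cauchy–Schwarz inequality. $\Box$

Put $R_k=I-\Pi_k$ and $\omega_g(k)=\|R_k\,g\,R_k\|_{(1)}$. Our only smoothness assumption is the following, where $\gamma\ge0$.

**Condition B.** $\omega_\alpha(k)\le K(\log_2k)^{-\gamma}$ for $k=2,4,8,\ldots$.

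In model (1.2),
$$\omega_\alpha(k)=\|\alpha_1-\Pi_k\alpha_1\|_2\,\|\alpha_2-\Pi_k\alpha_2\|_2,$$
so for $\gamma=0$ Condition B follows from A(i). For any $\gamma$, it holds with a suitable $K$ if one factor has bounded variation or is Hölder continuous of any positive order. The same is true for finite sums of such products.

It also holds for every $\alpha(u,x)$ that is Hölder continuous in $x$ of order $s>1/2$, uniformly in $u$. Indeed, $\alpha(\Pi_{2k}-\Pi_k)$ then has rank at most $k$ and $L_2$ norm $O(k^{-s})$. Its trace norm is therefore $O(k^{1/2-s})$, and summing over $k,2k,4k,\ldots$ gives $\omega_\alpha(k)=O(k^{1/2-s})$.

Let $\mathcal P_\gamma$ be the class of laws satisfying (1.1) and Conditions A and B. Let $\mathcal P_\gamma^\times$ be the subclass satisfying (1.2). The letters $C$ and $c$ denote positive constants that depend neither on $n$ nor on the law within the class.

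## 3. Estimation in single-type event processes

For bounded $h$,
$$E\int he^{-\beta^TZ}dN=\mu(h\alpha)=\langle\mathcal Mh,\alpha\rangle.\tag{3.1}$$
A weight with $\mathcal Mh=0$ would give an unbiased estimating equation for $\beta$. A weight with $\mathcal Mh=\phi$ would give an estimate of $\langle\phi,\alpha\rangle$. Since $\mathcal M$ is unknown, we first construct weights that solve such equations approximately.

The inputs are a vector function $V(z)$, a target $\sigma(u,x)$ of the same dimension, an initial weight $h_0(u,x,z)$, and a number $\eta\in(0,1]$. For some constant $K'$ we require
$$|V|,\ |\sigma|,\ |h_0|\le K',\qquad\mathcal M(VV^T)\ge I/K'.\tag{3.2}$$
The equation $\mathcal M(hV)=\sigma$ is solved by $h=h_0+\rho$, where
$$\rho=V^T\,\mathcal M(VV^T)^{-1}\{\sigma-\mathcal M(h_0V)\}.$$
The function $\rho$ is unknown, but $|\rho|\le H/2$ for a constant $H\ge1$ determined by $K$ and $K'$.

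Let $n\ge16$, $k_j=2^{2^j}$ and $J=\lceil\log_2n\rceil$. Let $j_0$ be the largest $j$ with $k_j\le n^{1/4}$, so that $k_{j_0}>n^{1/8}$. For a bounded operator $A$ set
$$Q_{j_0}A=A-R_{k_{j_0}}AR_{k_{j_0}},\qquad Q_jA=R_{k_{j-1}}AR_{k_{j-1}}-R_{k_j}AR_{k_j}\quad(j_0<j\le J),$$
and let $Q=\sum_jQ_j$. Define the potential
$$\Phi(D)=\frac12\sum_{j=j_0}^Jw_j\|Q_jD\|_{(q_j)}^2 .$$
Here $q_{j_0}=2$ and $w_{j_0}=n^{-1/3}$, while for $j>j_0$
$$q_j=2^{j+1},\qquad w_j=\eta\theta_j/q_j,\qquad\theta_j=j^{-2}+J^{-1}+(J+1-j)^{-2}.$$
For a vector of operators, $\Phi$ is summed over the coordinates. Its gradient in $L_2(\mathcal R)$ is given in Appendix A.

Let $[y]$ be the truncation of $y$ to $[-H,H]$, and let $\mathcal L_i$ be the operator (2.1) of subject $i$. Starting from $D_0=0$, compute for $i=1,\ldots,n$
$$f_i=\nabla\Phi(D_{i-1}),\qquad\rho_i=[V^Tf_i],\qquad D_i=D_{i-1}+Q\{\sigma-\mathcal L_i[(h_0+\rho_i)V]\}.$$
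Thus $D_i$ is the accumulated error in the equation $\mathcal M(hV)=\sigma$, and each new weight is chosen to oppose it. The output is
$$\hat h=h_0+\sum_{i=1}^nc_i\rho_i,\qquad c_i=\frac{2(n-i)}{n(n-1)}.\tag{3.3}$$

**Proposition 3.1.** *Suppose that Condition A and (3.2) hold. Then $|\hat h|\le K'+H$ and*
$$E\mu\{(\hat h-h_0)^2\}\le2\mu(\rho^2)+C(\eta+n^{-1/12}).\tag{3.4}$$
*If $g(u,x)$ is bounded and nonrandom, and $\omega_g(k_j)\le K2^{-j\gamma}$ for $j\ge j_0$, then*
$$E|\mu(\hat hVg)-\langle\sigma,g\rangle|\le Cn^{-1/2}\{\|g\|_2+n^{-1/6}\|g\|_\infty+\eta^{-1/2}\kappa_n\}.\tag{3.5}$$
*Here $\kappa_n=\sqrt n\,r_n$ if $\gamma\le1/2$, and $\kappa_n=(\log n)^{1/2-\gamma}\log\log n$ if $\gamma>1/2$. The constants depend only on $K,K',\tau,\gamma$ and the dimension of $V$.*

The proof is in Appendix B.

To estimate $\beta$, we compute weights from one half of the sample, with $h_0=0$ and $\eta=1$. Let $\mathbb P$ denote the average over the other half. Take $V=v$, and let $\sigma$ be in turn each of the last $p$ unit vectors of $\mathbb R^{p+1}$. This gives a $p$-vector $\hat h$ and the estimating function
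$$\Psi(b)=\mathbb P\int\hat h\,e^{-b^TZ}dN.$$
The estimate $\tilde\beta$ minimizes $|\Psi|$ on a ball of fixed radius, which is located by finitely many tests described in Appendix C. For a function $\phi(u,x)$ with $|\phi|\le1$, we take $V=1$ and $\sigma=\phi$, and use the resulting weight to form
$$\tilde A(\phi)=\mathbb P\int\hat h\,e^{-\tilde\beta^TZ}dN.$$
These estimates do not depend on $\gamma$.

**Proposition 3.2.** *Let $\gamma\ge0$, and let $r_n$ be given by (1.3).*

*(i) For all large $n$, uniformly over $\mathcal P_\gamma$ and $|\phi|\le1$,*
$$E|\tilde\beta-\beta|\le Cr_n,\qquad E|\tilde A(\phi)-\langle\phi,\alpha\rangle|\le Cr_n.$$

*(ii) If $K$ is sufficiently large, then for all large $n$*
$$\inf_{\hat\beta}\ \sup_{P\in\mathcal P^\times_\gamma}E|\hat\beta-\beta|\ge cr_n,$$
*where the infimum is over all estimates.*

Thus $r_n$ is the minimax rate in both classes, and it equals $n^{-1/2}$ if and only if $\gamma>1/2$. The case $\gamma=0$ shows that no estimate is uniformly consistent when both factors in (1.2) are unrestricted.

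We turn to efficiency. Consider a parameter
$$\chi=a^T\beta+\langle\phi,\alpha\rangle,\qquad|a|\le1,\ |\phi|\le1.$$
Let $\mathcal G=L_2(\mathcal R)$ in model (1.1). In model (1.2), let $\mathcal G$ be the closed subspace of functions $g_1(u)+g_2(x)$. Put $s=\mathcal M(vv^Te^{\beta^Tz})$. The eigenvalues of $\alpha s$ are bounded above and below. By the Riesz theorem, a unique $\zeta=(g,b^T)^T\in\mathcal G\times\mathbb R^p$ satisfies
$$\int_{\mathcal R}\alpha\,\zeta'^Ts\,\zeta=a^Tb'+\langle\phi,\alpha g'\rangle\qquad\text{for all }\zeta'=(g',b'^T)^T\in\mathcal G\times\mathbb R^p.\tag{3.6}$$
Set $\psi=v^T\zeta$.

The submodel $(\beta+\epsilon b',\alpha e^{\epsilon g'})$ has score $\int v^T\zeta'\,dM$, and the right side of (3.6) is the derivative of $\chi$ along it. Dyadic step functions $g'$ are dense in $\mathcal G$ and preserve Condition B up to its constant. Hence $\int\psi\,dM$ is the efficient influence function (Bickel et al. (1993)), and Condition B does not change the information bound.

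Split the sample into three parts of nearly equal size, with averages $\mathbb P_1,\mathbb P_2,\mathbb P_3$. Let $k$ be the largest power of two not exceeding $n^{1/20}$, and cut $\mathcal R$ into $k^2$ equal squares. A bar denotes averaging over these squares.

*Step 1.* Compute $\tilde\beta$ and $\tilde A$ from the first part. On each square $B$ put
$$\tilde\alpha=k^2\tilde A(1_B),\qquad\hat s=k^2\,\mathbb P_1\int Y1_B\,vv^Te^{\tilde\beta^TZ}dt.$$
In model (1.1) let $\hat\alpha=\tilde\alpha$. In model (1.2) let $\hat\alpha$ be the product of the two marginal integrals of $\tilde\alpha$, divided by $\int_{\mathcal R}\tilde\alpha$. Let $\hat\zeta$ solve (3.6) with $\alpha,s$ replaced by $\hat\alpha,\hat s$, and with $\mathcal G$ replaced by its subspace $\mathcal G_k$ of functions constant on the squares. Let $\hat\nu$ be the first coordinate of $\hat s\hat\zeta$.

*Step 2.* Compute the weight (3.3) from the second part, with
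$$V=1,\qquad h_0=v^T\hat\zeta\,e^{\tilde\beta^Tz},\qquad\sigma=\phi-\bar\phi+\hat\nu,\qquad\eta=1/\log\log n.$$

*Step 3.* Form
$$a^T\tilde\beta+\langle\phi,\hat\alpha\rangle+\mathbb P_3\xi,\qquad\xi=\int\hat h\,(e^{-\tilde\beta^TZ}dN-Y\hat\alpha\,dt).\tag{3.7}$$

We replace (3.7) by zero unless $\hat\alpha$ and the eigenvalues of $\hat s$ lie in $[1/K_1,K_1]$, where $K_1=2Ke^{K^2}$. The estimate $\hat\chi$ is the average of (3.7) over the three cyclic permutations of the parts.

**Proposition 3.3.** *In either model (1.1) or model (1.2), suppose that Conditions A and B hold with some $\gamma>1/2$. Then*
$$\sqrt n(\hat\chi-\chi)=\frac1{\sqrt n}\sum_{i=1}^n\int\psi\,dM_i+o_P(1).$$
*Thus $\hat\chi$ is asymptotically normal and efficient. Asymptotic variances and covariances are consistently estimated by the empirical second moments of the corresponding variables $\xi$.*

*In particular, the resulting estimate of $\beta$ satisfies $\sqrt n(\hat\beta-\beta)\Rightarrow\mathcal N(0,\Sigma^{-1})$, where*
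$$\Sigma=\mu\{(z-m)(z-m)^Te^{\beta^Tz}\alpha\}$$
*and $m$ is the coordinatewise projection of $z$ on $\mathcal G$ in $L_2(e^{\beta^Tz}\alpha\,d\mu)$.*

In model (1.2), normalize the factors by $\int\alpha_2=1$. Then $\int_0^u\alpha_1=\langle\phi,\alpha\rangle$ with $\phi$ the indicator of $[0,u]\times[0,1]$, and $\int_0^x\alpha_2$ is a ratio of two such parameters. Both cumulative baseline hazards are therefore estimated efficiently at each point.

The construction uses the constant $K$, and its finest grid is exponentially large. If $\omega_\alpha(k)=O(k^{-d})$ for a known $d\in(0,1]$, the same proof allows us to stop at the first $k_J\ge n^{1/d}$, so the grid has polynomial size. We have not studied finite sample performance.

The lower bound uses the fact that the laws of covariates and censoring are unrestricted. The threshold may be lower when they are known to be smooth. We also leave open the case of three or more time scales.

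## 4. Multi-type event processes

Suppose that subjects move among finitely many states, and that direct transitions of type $l$ have intensity
$$Y_l(t)e^{\beta_l^TZ_l(t)}\alpha_l(L(t),X(t))$$
relative to a common filtration. No two transitions occur simultaneously. An example is a transplant study in which each hazard depends on the time spent in the current stage of disease and on attained age. Each type may have its own rectangle, and may follow either (1.1) or (1.2). Let $\hat\beta_l$ and $\Sigma_l$ be as in Proposition 3.3, and let $\hat\Sigma_l$ be a consistent estimate of $\Sigma_l$.

**Proposition 4.1.** *Suppose that each type satisfies Conditions A and B with $\gamma>1/2$. Then the $\hat\beta_l$ are asymptotically independent. Suppose further that $\beta_l=G_l\beta$ for known matrices $G_l$, and that $\Sigma=\sum_lG_l^T\Sigma_lG_l$ is nonsingular. Then*
$$\hat\beta=\Big(\sum_lG_l^T\hat\Sigma_lG_l\Big)^{-1}\sum_lG_l^T\hat\Sigma_l\hat\beta_l$$
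*is efficient, and $\sqrt n(\hat\beta-\beta)\Rightarrow\mathcal N(0,\Sigma^{-1})$.*

*Proof.* The influence function of $\hat\beta_l$ is $\Sigma_l^{-1}\int(Z_l-m_l)dM_l$, and the martingales $M_l$ are orthogonal. The influence function of $\hat\beta$ is therefore $\Sigma^{-1}\sum_lG_l^T\int(Z_l-m_l)dM_l$. The sum is the efficient score and has covariance $\Sigma$. $\Box$

## Appendix A: Preliminaries

The norm $\|A\|_{(q)}$ is nonincreasing in $q$. We also use the standard inequalities
$$|\langle A,B\rangle|\le\|A\|_{(\infty)}\|B\|_{(1)},\qquad\|A\|_{(q)}\le(\operatorname{rank}A)^{1/q}\|A\|_{(\infty)}.$$
By Theorem 1 of Ball, Carlen and Lieb (1994), operators of finite rank satisfy, for $q\ge2$,
$$\|A+B\|_{(q)}^2+\|A-B\|_{(q)}^2\le2\|A\|_{(q)}^2+2(q-1)\|B\|_{(q)}^2.$$
The function $F_q(A)=\frac12\|A\|_{(q)}^2$ is convex. Its gradient is $\nabla F_q(A)=\|A\|_{(q)}^{2-q}(AA^*)^{q/2-1}A$, with $\nabla F_q(0)=0$. Since $F_q(A-B)\ge F_q(A)-\langle\nabla F_q(A),B\rangle$, we obtain
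$$F_q(A+B)\le F_q(A)+\langle\nabla F_q(A),B\rangle+(q-1)\|B\|_{(q)}^2.\tag{A.1}$$

The maps $A\mapsto R_{k_j}AR_{k_j}$ are nested projections. Hence $Q_jQ_l=1(j=l)Q_j$ on bounded operators, and the $Q_j$ are mutually orthogonal projections on $L_2(\mathcal R)$. It follows that
$$\nabla\Phi(D)=\sum_jw_jQ_j\nabla F_{q_j}(Q_jD),\qquad Q_{j_0}\nabla\Phi(D)=n^{-1/3}Q_{j_0}D.\tag{A.2}$$

**Lemma A.1.** *(i) If $D$ is in the range of $Q$ and $B$ is a bounded operator, then*
$$\Phi(D+QB)\le\Phi(D)+\langle\nabla\Phi(D),QB\rangle+C(\eta+n^{-1/12})\|B\|_{(\infty)}^2.$$
*(ii) Under Condition A, if $g$ is nonrandom and in the range of $Q$, then $\langle Q\mathcal L[W],g\rangle=\int YWg\,dt$ almost surely.*

*Proof.* For $j>j_0$, put $\Delta_j=\Pi_{k_j}-\Pi_{k_{j-1}}$. Then
$$Q_jB=\Delta_jBR_{k_{j-1}}+R_{k_j}B\Delta_j,\qquad Q_{j_0}B=\Pi_{k_{j_0}}B+R_{k_{j_0}}B\Pi_{k_{j_0}}.$$
So every $Q_jB$ has rank at most $2k_j$ and operator norm at most $2\|B\|_{(\infty)}$.

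For $j>j_0$ we have $(2k_j)^{1/q_j}\le2$, and therefore
$$w_j(q_j-1)\|Q_jB\|_{(q_j)}^2\le16\,\eta\,\theta_j\|B\|_{(\infty)}^2.$$
For $j=j_0$ the left side is at most $8n^{-1/3}k_{j_0}\|B\|^2_{(\infty)}\le8n^{-1/12}\|B\|^2_{(\infty)}$. Since $\sum\theta_j\le5$, part (i) follows from (A.1).

For (ii), $g=Qg$ has finite rank, so it is a finite sum of products $g_1(u)g_2(x)$. Cyclicity of the trace gives $\operatorname{tr}(g^*Q\mathcal L[W])=\operatorname{tr}(g^*\mathcal L[W])$. Now apply (2.1) to each product. By Condition A(iii), changing $g$ on a null set almost surely leaves the integral unchanged. $\Box$

Random elements of $L_2(\mathcal R)$, such as $f_i$, are represented by jointly measurable versions. Since $f_i$ is independent of subject $i$, the choice of version does not matter.

## Appendix B: Proof of Proposition 3.1

The $c_i$ sum to one and lie in $[0,2/n]$, so $|\hat h|\le K'+H$.

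Let $E_i$ denote conditional expectation given the first $i-1$ subjects. Suppose that $g$ is in the range of $Q$ and is determined by those subjects. Lemma A.1(ii) and the identity $\mathcal M((h_0+\rho)V)=\sigma$ give
$$E_i\langle D_i-D_{i-1},g\rangle=\mu\{(\rho-\rho_i)Vg\}.\tag{B.1}$$
By Lemma 2.1, each coordinate of $\sigma-\mathcal L_i[(h_0+\rho_i)V]$ has squared operator norm at most $C(1+\ell_1\ell_2)$, where $\ell_1,\ell_2$ belong to subject $i$. Apply Lemma A.1(i), and use (B.1) for the coordinates of $f_i$. For $l\le n$ this yields
$$0\le E\Phi(D_l)\le\sum_{i\le l}E\mu\{(\rho-\rho_i)V^Tf_i\}+Cl(\eta+n^{-1/12}).\tag{B.2}$$

For $|\rho|\le H/2$ and real $y$ we have
$$(\rho-[y])y\le\tfrac12(\rho^2-[y]^2),\qquad(\rho-[y])y\le\tfrac14H^2-\tfrac12H|y|.\tag{B.3}$$
The first inequality holds because $(\rho-[y])(y-[y])\le0$. The second is checked separately for $|y|\le H$ and $|y|>H$.

Inserting the first inequality in (B.2) gives
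$$n^{-1}\sum_iE\mu(\rho_i^2)\le\mu(\rho^2)+C(\eta+n^{-1/12}).$$
Then (3.4) follows from Jensen's inequality.

By (3.2), $|V^Te|\ge(V^Te)^2/K'$ for every unit vector $e$, and hence $\mu(|V^Tf_i|)\ge\|f_i\|_1/K'^2$. Inserting the second inequality of (B.3) in (B.2) therefore gives
$$\max_{l\le n}E\Phi(D_l)\le Cn,\qquad\sum_{i=1}^nE\|f_i\|_1\le Cn.\tag{B.4}$$

Now let $g$ be as in (3.5). We have
$$\langle\sigma,g\rangle-\mu(\hat hVg)=\sum_ic_i\,\mu\{(\rho-\rho_i)Vg\}.$$
Replacing $g$ by $Qg$ on the right changes it by at most
$$C\|g-Qg\|_2\le C\omega_g(k_J)\le Cn^{-\gamma}\le Cn^{-1/2}\kappa_n.$$
By (B.1), the resulting sum is $\sum_ic_iE_i\langle D_i-D_{i-1},Qg\rangle$.

Each $\langle D_i-D_{i-1},Qg\rangle$ has conditional variance at most $CE(\int Y|Qg|dt)^2\le C\|g\|_2^2$. Removing the conditional expectations thus produces a martingale error with $L_2$ norm at most $Cn^{-1/2}\|g\|_2$. What remains is
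$$\sum_ic_i\langle D_i-D_{i-1},Qg\rangle=\frac2{n(n-1)}\sum_{i=1}^n\sum_{j=j_0}^J\langle D_{i-1},Q_jg\rangle.\tag{B.5}$$

Consider first $j=j_0$. With $\Pi=\Pi_{k_{j_0}}$ we have $Q_{j_0}g=\Pi g+g\Pi-\Pi g\Pi$, so $\|Q_{j_0}g\|_\infty\le3\|g\|_\infty$. By (A.2),
$$|\langle D_{i-1},Q_{j_0}g\rangle|=n^{1/3}|\langle f_i,Q_{j_0}g\rangle|\le3n^{1/3}\|f_i\|_1\|g\|_\infty.$$
By (B.4), these terms contribute at most $Cn^{-2/3}\|g\|_\infty$ to the expected absolute value of (B.5).

For $j>j_0$ we have $\|Q_jg\|_{(1)}\le\omega_g(k_{j-1})+\omega_g(k_j)\le C2^{-j\gamma}$. Trace duality and the Cauchy–Schwarz inequality give
$$\sum_{j>j_0}|\langle D,Q_jg\rangle|\le C\,\Phi(D)^{1/2}\Big(\frac1\eta\sum_{j>j_0}\frac{2^{j(1-2\gamma)}}{\theta_j}\Big)^{1/2}.$$
The inner sum is at most $C\kappa_n^2$. To see this, use $\theta_j\ge(J+1-j)^{-2}$ if $\gamma<1/2$, and $\theta_j\ge1/J$ if $\gamma=1/2$. If $\gamma>1/2$, use $\theta_j\ge j^{-2}$ and $2^{j_0}\asymp\log n$. By (B.4), these terms contribute at most $C(n\eta)^{-1/2}\kappa_n$. This proves (3.5). $\Box$

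## Appendix C: Proof of Proposition 3.2

### Upper bound

Put $\alpha_*=\int_{\mathcal R}\alpha\ge1/K$. The intensity is bounded, so $EN(\tau)\le\tau Ke^{K^2}$ and $EN(\tau)^2\le C$. Let $V,\sigma$ satisfy (3.2), and take $h_0=0$ and $\eta=1$. By (3.1), (3.5) and independence of the two halves,
$$E\Big|\mathbb P\int\hat hVe^{-\beta^TZ}dN-\langle\sigma,\alpha\rangle\Big|\le Cr_n.\tag{C.1}$$

Apply this to the weights defining $\Psi$, and expand $e^{-b^TZ}$ around $\beta$. Uniformly in $|b|\le K$,
$$|\Psi(b)+\alpha_*(b-\beta)|\le U+C_1|b-\beta|^2,\qquad EU\le Cr_n.\tag{C.2}$$
Here $U$ is a multiple of the sum of the errors in (C.1) and $|\mathbb PN(\tau)-EN(\tau)|$. The constant $C_1$ depends only on $K,p,\tau$.

Set $\epsilon=1/(4KC_1)$. Given a preliminary value $b_0$, let $\tilde\beta$ minimize $|\Psi(b)|$ subject to $|b-b_0|\le\epsilon$ and $|b|\le K$. If $|b_0-\beta|\le\epsilon$, then (C.2) gives
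$$\frac{|\tilde\beta-\beta|}{2K}\le|\Psi(\tilde\beta)|+U\le|\Psi(\beta)|+U\le2U.$$
As both $\tilde\beta$ and $\beta$ are bounded, it suffices to find $b_0$ with $P(|b_0-\beta|>\epsilon)\le Cr_n$.

Let $|b|,|b'|\le K$ and $|b-b'|\ge\epsilon/2$. Take $V=(e^{b^Tz},e^{b'^Tz})^T$ and $\sigma=(1,-1)^T$. By Condition A(iii), the conditional covariance of $z$ given $(u,x)$ under $\mu$ is at least $K^{-2}I$. Hence $e^{(b'-b)^Tz}$ has conditional variance at least $c\epsilon^2$, and (3.2) holds with one constant $K'$ for all such pairs.

With the corresponding weight, declare $b$ the winner of the pair if $\mathbb P\int\hat h\,dN>0$, and $b'$ otherwise. Up to the error in (C.1), this statistic is within $C_2|b-\beta|\,\mathbb PN(\tau)$ of $\alpha_*$ and within $C_2|b'-\beta|\,\mathbb PN(\tau)$ of $-\alpha_*$. The constant $C_2$ depends only on $K,p,\tau$.

Choose a finite $\epsilon'$-net of $\{|b|\le K\}$, where $\epsilon'\le\epsilon/2$ and $C_2\epsilon'(\tau Ke^{K^2}+1)\le1/(4K)$. Hold one contest for each pair of net points at distance at least $\epsilon/2$. Let $b_0$ be a point that wins all its contests, or zero if there is none.

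By Markov's inequality, outside an event of probability $Cr_n$ all the errors in (C.1) are at most $1/(4K)$ and $\mathbb PN(\tau)\le EN(\tau)+1$. The net point $b^*$ nearest to $\beta$ then wins all its contests. This forces $|b_0-b^*|<\epsilon/2$, so $|b_0-\beta|\le\epsilon$. The bound for $\tilde\beta$ follows.

Finally, replacing $\tilde\beta$ by $\beta$ in $\tilde A(\phi)$ changes it by at most $C|\tilde\beta-\beta|\,\mathbb PN(\tau)$. The expectation of this is at most
$$CE|\tilde\beta-\beta|+CE|\mathbb PN(\tau)-EN(\tau)|\le Cr_n.$$
Now (C.1) completes the proof of (i).

### Lower bound

We take $p=1$. Additional covariates can be independent fair coin tosses with zero coefficients.

A subject has a covariate $Z\in\{0,1\}$ and starts a sojourn at calendar time $T_0\in[-1,1]$. Their joint density with respect to the uniform law is $f(t_0,z)$. Put $X(t)=t$ and $L(t)=t-T_0$. The subject is observed from time $\max(T_0,0)$ until the first event, dropout, or exit from $\mathcal R$. The event has hazard
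$$\lambda=e^{\beta z}\alpha_1(t-t_0)\alpha_2(t),$$
and dropout has hazard $2-\lambda$. Both $f$ and $\lambda$ will take values in $[1/2,3/2]$.

The two hazards sum to 2. The density of $\mu$ at $(u,x,z)$ is therefore $\frac14f(x-u,z)e^{-2\min(u,x)}$, and Condition A holds for large $K$ with $\ell_1=\ell_2=1$.

The data on a subject consist of $T_0$, $Z$, the time $T$ at which observation ends, and the reason why it ends. Let $P_*$ be their law when $f=\lambda=1$. For general $f,\lambda$, the density with respect to $P_*$ is
$$f\lambda\ \text{ for an event},\qquad f(2-\lambda)\ \text{ for dropout},\qquad f\ \text{ for exit}.\tag{C.3}$$

If $\gamma>1/2$, take $f=\alpha_1=\alpha_2=1$ and compare $\beta=0$ with $\beta=cn^{-1/2}$. By (C.3), the chi-square divergence between the samples is at most $e^{Cc^2}-1$. For small $c$ this proves the bound. Assume from now on that $\gamma\le1/2$.

*One perturbation.* Let $P$ be a law of the above form. Suppose that $f(\cdot,z)$ is a trigonometric polynomial of period one and degree at most $k$. For small $\delta,\epsilon>0$ and an integer $\nu\in(k,2k]$, define $P_\nu$ by
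$$f_\nu=f\,(1+\delta z\cos2\pi\nu t_0),\qquad\lambda_\nu=\lambda\,\frac{\{1+\epsilon\cos2\pi\nu(t-t_0)\}\{1+\epsilon\cos2\pi\nu t\}}{1+z\delta\epsilon^2/4}.$$
Since $\nu>k$, $f_\nu$ is a probability density. Since $z\in\{0,1\}$, $\lambda_\nu$ has the form (1.2), with $\beta$ decreased by $\log(1+\delta\epsilon^2/4)$.

For independent uniform angles $\vartheta,\varphi$,
$$E\,(1+\delta z\cos\vartheta)\{1+\epsilon\cos(\varphi-\vartheta)\}(1+\epsilon\cos\varphi)=1+z\delta\epsilon^2/4.$$
Thus $f_\nu/f$ and $f_\nu\lambda_\nu/(f\lambda)$ are trigonometric polynomials in $(\nu t_0,\nu t)$ with constant term one. By (C.3),
$$\frac{dP_\nu}{dP}=1+g_\nu,\qquad g_\nu=\sum_{m\ne0}d_m\,e^{2\pi i\nu(m_1T_0+m_2T)}.$$
The sum is over integer pairs with $|m_1|,|m_2|\le2$. The $d_m$ are functions of the data that do not depend on $\nu$, and $|d_m|\le C(\delta+\epsilon)$. In the case of exit, only terms with $m_2=0$ occur.

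Fix $\nu'$ and $m$, and split the integral $\int d_me^{2\pi i\nu(m_1T_0+m_2T)}g_{\nu'}\,dP$ according to $Z$ and the reason why observation ends. For an event or dropout, the piece is the Fourier coefficient at $\nu m$ of a bounded function on $[-1,1]\times[0,1]$. For exit, it is the coefficient at $\nu m_1$ of a bounded function on $[-1,1]$. These functions do not depend on $\nu$. Bessel's inequality gives $\sum_\nu|\int g_\nu g_{\nu'}dP|^2\le C$, and hence
$$k^{-2}\sum_{\nu,\nu'}\Big|\int g_\nu g_{\nu'}dP\Big|\le Ck^{-1/2}.$$

Also $|\int g_\nu g_{\nu'}dP|\le C(\delta+\epsilon)^2$, and $|(1+y)^n-1|\le n|y|e^{n|y|}$ for real $y$. The chi-square divergence of $k^{-1}\sum_\nu P_\nu^{n}$ from $P^{n}$ is therefore
$$k^{-2}\sum_{\nu,\nu'}\Big\{\Big(1+\int g_\nu g_{\nu'}dP\Big)^n-1\Big\}\le Cn\,k^{-1/2}e^{Cn(\delta+\epsilon)^2}.\tag{C.4}$$
The constants do not depend on $P$.

*Repeated perturbation.* If $\gamma<1/2$, let $\mathcal J$ consist of the single index $\lfloor\log_2n\rfloor$. If $\gamma=1/2$, let $\mathcal J=\{j:n^{2/3}\le2^j\le n\}$. Starting from $P_*$, apply the perturbation for each $j\in\mathcal J$ in increasing order, with
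$$k=k_j=2^{2^j},\qquad\delta_j=c_0(2^j/n)^{1/2},\qquad\epsilon_j=c_02^{-j\gamma/2}.$$
The frequencies $\nu_j$ are independent and uniform on the integers in $(k_j,2k_j]$.

For large $n$, the degree of $f$ before step $j$ is at most $\sum_{l<j}2k_l\le k_j$, as required. Moreover $\sum_j(\delta_j+\epsilon_j)\le Cc_0$. For small $c_0$, the functions $f$, $\lambda$ and $\alpha$ therefore stay in $[1/2,3/2]$.

At the end, both baseline factors equal $\prod_j(1+\epsilon_j\cos2\pi\nu_j\,\cdot)$. On an interval of length $2^{-l}$, this function oscillates by at most
$$C\sum_{j\in\mathcal J}\epsilon_j\min(1,2^{2^j-l})\le Cc_0\,l^{-\gamma/2},$$
as is seen by splitting the sum at $2^j=l/2$. Hence $\omega_\alpha(2^l)\le Cc_0^2\,l^{-\gamma}$, and every resulting law belongs to $\mathcal P_\gamma^\times$. All these laws have the same regression coefficient $-\beta_n$, where
$$\beta_n=\sum_{j\in\mathcal J}\log(1+\delta_j\epsilon_j^2/4)\asymp n^{-1/2}\sum_{j\in\mathcal J}2^{j(1/2-\gamma)}\asymp r_n.$$

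By the choice of $\mathcal J$, we have $n(\delta_j+\epsilon_j)^2\le6c_0^22^j$. For small $c_0$, the bound (C.4) at step $j$ is thus at most $Cn2^{-2^j/4}$, whatever the earlier frequencies. By convexity and the triangle inequality, the total variation distance between $P_*^n$ and the final mixture is at most
$$\sum_{j\in\mathcal J}\big(Cn2^{-2^j/4}\big)^{1/2}\to0.$$
Since $\beta=0$ under $P_*$, Le Cam's inequality shows that every estimate has maximal risk at least $\beta_n(1-o(1))/2$. $\Box$

## Appendix D: Proof of Proposition 3.3

It is enough to show that (3.7) equals $\chi+\mathbb P_3\int\psi\,dM+o_P(n^{-1/2})$.

*The preliminary estimates.* By Proposition 3.2(i), $E|\tilde\beta-\beta|\le Cn^{-1/2}$. On each square, $|\tilde\alpha-\bar\alpha|$ and $|\hat s-\bar s|$ have expectation at most $Ck^2n^{-1/2}$. Summing over the $k^2$ squares gives
$$\|\tilde\alpha-\bar\alpha\|_\infty+\|\hat s-\bar s\|_\infty=O_P(k^4n^{-1/2})=O_P(n^{-3/10}).$$
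In model (1.2), $\bar\alpha$ is a product. Comparing marginal integrals, we obtain
$$\bar\alpha=\hat\alpha\,\{1+e_1(u)\}\{1+e_2(x)\},\qquad\|e_1\|_\infty+\|e_2\|_\infty=O_P(n^{-3/10}),\tag{D.1}$$
where $e_1,e_2\in\mathcal G_k$.

In both models, $\hat\alpha\to\alpha$ and $\hat s\to s$ in $L_2(\mathcal R)$, in probability. With probability tending to one, $\hat\alpha$ and the eigenvalues of $\hat s$ lie in $[1/K_1,K_1]$. We work on this event.

*The solutions of (3.6) are bounded.* Taking $\zeta'=\zeta$ shows that $\|g\|_2+|b|\le C$. Write the first row of $s$ as $(s_0,s_1^T)$. In model (1.1), equation (3.6) gives $s_0g=\phi-s_1^Tb$, so $g$ is bounded.

In model (1.2), write $g=g_1+g_2$ with $\int g_2=0$. Then $\|g_1\|_2+\|g_2\|_2\le C$. Taking $g'$ to depend on $u$ only gives
$$g_1(u)\int\alpha s_0\,dx=\int\alpha\,(\phi-s_1^Tb-s_0g_2)\,dx.$$
So $g_1$ is bounded, and by symmetry so is $g_2$. The same argument applies to $\hat\zeta$, with $\bar\phi$ in place of $\phi$. Hence Step 2 satisfies (3.2) with a constant $K'$ determined by $K$.

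*Convergence of the weight.* The function $\bar\zeta$ belongs to $\mathcal G_k\times\mathbb R^p$. Use $\zeta'=\hat\zeta-\bar\zeta$ in both versions of (3.6). Then
$$K_1^{-2}\|\zeta'\|_2^2\le\int\hat\alpha\,\zeta'^T\hat s\,\zeta'=\langle\phi,(\hat\alpha-\alpha)g'\rangle+\int\zeta'^T(\alpha s\zeta-\hat\alpha\hat s\bar\zeta)\le o_P(1)\,\|\zeta'\|_2.$$
Thus $\|\hat\zeta-\zeta\|_2=o_P(1)$.

The function $\mathcal Mh_0$ is the first coordinate of $\mathcal M(vv^Te^{\tilde\beta^Tz})\hat\zeta$, so $\|\mathcal Mh_0-\hat\nu\|_2=o_P(1)$. Also $\|\phi-\bar\phi\|_2\to0$. In Step 2 we therefore have $\mu(\rho^2)\le C\|\sigma-\mathcal Mh_0\|_2^2=o_P(1)$. Applying (3.4) conditionally on the first part gives
$$\mu\{(\hat h-\psi e^{\beta^Tz})^2\}=o_P(1).\tag{D.2}$$

*The bias.* Let $E'$ denote expectation over a subject in the third part, given the first two parts. By (3.1),
$$E'\xi=\mu\{\hat h(\alpha-\hat\alpha)\}+\mu\{\hat h\alpha\,(e^{(\beta-\tilde\beta)^Tz}-1)\}.\tag{D.3}$$
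Equation (3.6) with $g'=0$ says that $\mu(\psi e^{\beta^Tz}\alpha z)=a$. By (D.2), the second term of (D.3) is $a^T(\beta-\tilde\beta)+o_P(n^{-1/2})$.

For the first term, note that $k$ divides $k_{j_0}$ when $n$ is large. Hence $\omega_{\alpha-\hat\alpha}(k_j)=\omega_\alpha(k_j)$ for $j\ge j_0$, and (3.5) applies to $g=\alpha-\hat\alpha$ conditionally on the first part. We have $\|g\|_2=o_P(1)$ and $\|g\|_\infty\le C$. Since $\gamma>1/2$, we also have $\eta^{-1/2}\kappa_n\to0$. Consequently
$$\mu\{\hat h(\alpha-\hat\alpha)\}=\langle\phi,\alpha-\hat\alpha\rangle+\langle\hat\nu-\bar\phi,\ \bar\alpha-\hat\alpha\rangle+o_P(n^{-1/2}).$$

The equations defining $\hat\zeta$, with $b'=0$, state that $\hat\nu-\bar\phi$ is orthogonal to $\hat\alpha g'$ for all $g'\in\mathcal G_k$. In model (1.1) the second inner product therefore vanishes. In model (1.2), by (D.1), it equals
$$\langle\hat\nu-\bar\phi,\ \hat\alpha\,e_1e_2\rangle=O_P(n^{-3/5}).$$
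In both cases,
$$a^T\tilde\beta+\langle\phi,\hat\alpha\rangle+E'\xi=\chi+o_P(n^{-1/2}).\tag{D.4}$$

*The random term.* Since the intensity and the follow-up time are bounded, (D.2) gives
$$E'\Big(\xi-\int\psi\,dM\Big)^2\le C\big[\mu\{(\hat h-\psi e^{\beta^Tz})^2\}+|\tilde\beta-\beta|^2+\|\hat\alpha-\alpha\|_2^2\big]=o_P(1).$$
By Chebyshev's inequality, $\mathbb P_3\xi-E'\xi=\mathbb P_3\int\psi\,dM+o_P(n^{-1/2})$. Together with (D.4), this proves the expansion. The same $L_2$ convergence proves consistency of the empirical second moments.

Finally, when $\phi=0$, equation (3.6) is solved by $\psi=a^T\Sigma^{-1}(z-m)$. This gives the stated covariance of $\hat\beta$. $\Box$
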